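\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}
\newtheorem*{open}{Open problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ph}{\varphi}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\title{Counting homotopy classes of maps from contact spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov posed the problem of counting the homotopy classes of $L$-Lipschitz maps from a Carnot--Carath\'eodory manifold to a Riemannian one. We determine the order of growth when the domain is a sphere with an arbitrary contact structure: for every simply connected target in dimensions $3$ and $5$, and for every coformal target in all dimensions. In these cases we find, up to constants, both the least Lipschitz constant and the least conformally invariant energy in each homotopy class. For example, the largest Hopf invariant of an $L$-Lipschitz map from a contact $S^3$ to $S^2$ has order $L^6$, and the least horizontal $4$-energy of a map with Hopf invariant $k$ has order $|k|^{2/3}$.
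\end{abstract}
\maketitle

\section{Introduction}

Gromov's 1996 essay \emph{Carnot--Carath\'eodory spaces seen from within} \cite{GrCC} asks what an inhabitant of a sub-Riemannian manifold can learn about it by measuring distances. One of the proposed experiments is to map the space to a fixed Riemannian manifold and see how much topology a map of a given size can carry. In this paper we work out the result of the experiment for contact spheres.

\subsection{Gromov's counting problem}

The Riemannian prototype goes back to \cite{GrHED}. The largest Hopf invariant of an $L$-Lipschitz map $S^3\to S^2$ has order $L^4$, and for any compact simply connected $Y$, only polynomially many elements of $\pi_m(Y)$ have $L$-Lipschitz representatives. Rivi\`ere \cite{Riv} showed that the least $3$-energy of a map with Hopf invariant $k$ has order $|k|^{3/4}$, and Hardt and Rivi\`ere \cite{HR} bounded other rational homotopy invariants by the energy. The Riemannian exponents are now known for large classes of targets \cite{Man,BM,BGM}.

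Gromov took up the same questions for Carnot--Carath\'eodory domains in \cite[\S\S1.4, 2.5, 3.6]{GrCC}. He obtained polynomial upper bounds for the count. On contact manifolds he also used Rumin's complex \cite{Rum} to control antiderivatives of forms, and hence homotopy invariants, by integral norms of the horizontal derivative. To our knowledge the true exponents have not been determined, even for maps $S^3\to S^2$.

Throughout, $\Sigma$ is the sphere of dimension $m=2n+1\geq3$, with any contact structure $\xi$ and any metric on $\xi$. Its Hausdorff dimension is $Q=m+1$. The target $Y$ is a compact simply connected Riemannian manifold, possibly with boundary; finite complexes are included by thickening them. For a smooth $f:\Sigma\to Y$ we write $\nabla f=df|_\xi$, and for $\alpha\in\pi_m(Y)$ we set
\[
\nm{\alpha}_q=\inf\{\nm{\nabla f}_{L^q}:[f]=\alpha\},\qquad Q\leq q\leq\infty .
\]
At $q=\infty$ this measures the Carnot--Carath\'eodory Lipschitz constant. At $q=Q$ it measures the conformally invariant energy $\int|\nabla f|^Q$. The problem is to find the growth of
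\[
N_q(L)=\#\{\alpha\in\pi_m(Y):\nm{\alpha}_q\leq L\}.
\]

\begin{thmA}\label{A}
Let $n$ be odd. The largest Hopf invariant of an $L$-Lipschitz map $\Sigma\to S^{n+1}$ is $\Theta(L^{2n+4})$. The least energy $\int|\nabla f|^Q$ in a class with Hopf invariant $k$ is $\Theta(|k|^{(n+1)/(n+2)})$ as $k\to\pm\infty$.
\end{thmA}

\subsection{Weighted Whitehead products}

The general answer is expressed in terms of the numbers
\[
p^\sharp=\begin{cases}p&p\leq n,\\ p+1&p>n.\end{cases}
\]
Give an iterated Whitehead product of elements of $\pi_{p_1}(Y),\dots,\pi_{p_k}(Y)$ the \emph{weight} $p_1^\sharp+\dots+p_k^\sharp$; we allow $k=1$. Let $F^e\subseteq\pi_*(Y)\otimes\R$ be spanned by the products of weight at least $e$. Choose a basis $\alpha_1,\dots,\alpha_r$ of $\pi_m(Y)\otimes\R$ consisting of such products, of weights $e_1,\dots,e_r$, so that in degree $m$ each $F^e$ is spanned by the $\alpha_j$ with $e_j\geq e$. We call such a basis \emph{adapted}.

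Recall that $Y$ is \emph{coformal} if it has a Sullivan minimal model with quadratic differential. Examples include spheres, suspensions, Lie groups, and products and wedges of these.

\begin{thmA}\label{B}
Suppose that $m\leq5$, or that $Y$ is coformal. If $\alpha\in\pi_m(Y)$ has coordinates $c_1,\dots,c_r$ in an adapted basis, then for $Q\leq q\leq\infty$,
\[
1+\nm{\alpha}_q\asymp1+\max_j|c_j|^{1/e_j}.
\]
In particular, $N_q(L)=\Theta(L^{e_1+\dots+e_r})$.
\end{thmA}

Thus the exponents do not depend on the contact structure. For instance, when $Y\simeq S^2\vee S^3$ and $m=5$, the count is $\Theta(L^8)$, compared with $\Theta(L^7)$ for the round sphere.

One half of Theorem \ref{B} comes from an estimate valid for all targets. Let $\M_Y=\bigwedge V$ be the real minimal model of $Y$, so that $V^j=\Hom(\pi_j(Y),\R)$. A \emph{weighting} consists of a homogeneous basis of $V^{\leq m}$ and an integer $w(v)$ for each basis element, such that:
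\begin{enumerate}[label=(W\arabic*)]
\item every monomial in $dv$ has total weight at most $w(v)$;
\item $w(v)\geq\deg v$ if $dv=0$ and $\deg v\leq n$, and $w(v)\geq\deg v+1$ otherwise.
\end{enumerate}

\begin{thmA}\label{C}
For every $Y$, every weighting, and every basis element $v$ of degree $m$,
\[
|\langle v,\alpha\rangle|\lesssim(1+\nm{\alpha}_Q)^{w(v)}\qquad\text{for all }\alpha\in\pi_m(Y).
\]
\end{thmA}

This also determines $N_q$ up to logarithms for each formal $Y$ once $m$ is large (Theorem \ref{formal}). We do not determine it for arbitrary $Y$ when $m\geq7$.

\subsection{Methods}

After smoothing, an $L$-Lipschitz map may stretch the direction transverse to $\xi$ by $L^2$. A pulled-back $p$-form may therefore have size $L^{p+1}$. This already gives the Lipschitz upper bound in Theorem \ref{A}. The real question is when the extra factor of $L$ can be used.

For closed forms of degree at most $n$, it cannot. We prove this with Rumin's complex, following Gromov, together with a compensation estimate for products of forms. Above degree $n$ the extra factor is available, but it is hard to see how to write down a map which uses it. We write down forms instead, and turn them into maps by Manin's shadowing principle \cite{Man}. Rescaling forms and then shadowing them is a technique from \cite{Man,BM}. Here we must first make the forms vanish on $\xi$ without changing their linking invariants.

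\subsection{Structure of the paper}

Section 2 contains the analysis on $\Sigma$. We prove Theorem \ref{C} in Section 3 and construct efficient maps in Section 4. Section 5 puts the two together.

\section{Geometric preliminaries}

\subsection{Forms on a contact manifold}

Fix a contact form $\theta$ with Reeb field $T$. A form is \emph{horizontal} if it is killed by $\iota_T$, and \emph{vertical} if it vanishes on $\xi$. Every form is uniquely $\omega=\omega_H+\theta\wedge\omega_T$ with $\omega_H$ and $\omega_T$ horizontal. By symplectic linear algebra,
\begin{equation}\label{lef}
d\theta\wedge{}:{\textstyle\bigwedge^{k-2}}\xi^*\to{\textstyle\bigwedge^{k}}\xi^*\quad\text{is injective for $k\leq n+1$ and surjective for $k\geq n+1$.}
\end{equation}
Darboux charts identify $\theta$ with the form $dz+\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ on the Heisenberg group $\HH$. There $T=\partial_z$, and $\xi$ is spanned by the left-invariant fields
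\[
X_i=\partial_{x_i}+\tfrac12y_i\partial_z,\qquad Y_i=\partial_{y_i}-\tfrac12x_i\partial_z .
\]
The dilations $\delta_t(x,y,z)=(tx,ty,t^2z)$ preserve $\xi$.

Let $g_\xi$ be the metric on $\xi$, extended by zero on $T$. For $L\geq1$ consider the Riemannian metric
\[
g_L=L^2g_\xi+L^4\theta^2 .
\]
Composing finitely many Darboux charts with left translations and $\delta_{1/L}$, we get a chart of fixed size around each point in which $g_L$ is uniformly positive definite and has uniformly bounded derivatives of all orders. So the $g_L$ have uniformly bounded geometry. It follows \cite{CMS,Bow} that $(\Sigma,g_L)$ has a smooth triangulation which, with the standard simplexwise metric, is bilipschitz to $g_L$ with constant independent of $L$.

In the middle degree we will need to adjust self-linking numbers in either direction.

\begin{lem}\label{link}
Let $n$ be odd. For any nonempty open $U\subset\Sigma$ and any $h\in\R$, there is an $n$-form $\gamma$ compactly supported in $U$ such that $d\gamma$ is vertical and $\int\gamma\wedge d\gamma=h$.
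\end{lem}
\begin{proof}
Using a Darboux chart and dilations, we may take $U=\HH$. The pairing $\int\gamma\wedge d\gamma'$ is symmetric because $n$ is odd.

Suppose $n\geq3$. For a nonzero $u\in C_c^\infty(\HH)$, put
\[
\gamma_0=u\,dx_1\cdots dx_n+\theta\wedge\sum_i\pm(Y_iu)\,dx_1\cdots\widehat{dx_i}\cdots dx_n ,
\]
with signs chosen so that $d\gamma_0$ is vertical. Each term of $d\gamma_0$ contains $\theta$ and some $dx_i$, so $\gamma_0\wedge d\gamma_0=0$. Moreover $d\gamma_0\neq0$, since $\pm Y_1^2u$ is one of its coefficients. Pick a compactly supported $\gamma_1$ with $\int\gamma_1\wedge d\gamma_0\neq0$. By \eqref{lef}, we can make $d\gamma_1$ vertical by adding a vertical form to $\gamma_1$, and this does not change the integral. The self-pairing of $\gamma_1+t\gamma_0$ is then a nonconstant affine function of $t$.

Now suppose $n=1$; it is enough to obtain both signs. Let $\gamma=u\,dx+v\,dy+c\,\theta$, where $c=Y_1u-X_1v$. Then $d\gamma$ is vertical, and integration by parts gives
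\[
\int\gamma\wedge d\gamma=\int(2v\,Tu-c^2)\,dx\,dy\,dz .
\]
This is negative when $v=0$ and $u\neq0$. For the other sign, take a bump function $\chi$ on $(1,2)$ and let
\[
\zeta=u+iv=\int\chi(\mu)e^{-\mu(x^2+y^2+4iz)}\,d\mu .
\]
This Schwartz function satisfies $(X_1-iY_1)\zeta=0$, so $c=0$. By Plancherel's theorem in $z$, we have $\int2v\,Tu=-\operatorname{Im}\int\bar\zeta\,T\zeta>0$. The sign persists when $u$ and $v$ are cut off far from the origin.
\end{proof}

\subsection{Products of forms}

The next lemma is a Heisenberg version of the Jacobian estimate of \cite{CLMS}. Its point is that no derivative along $T$ appears on the right. We use the method of extension to a half-space, as in \cite{BN}.

\begin{lem}\label{jac}
Let $1\leq j\leq m$, let $g_0,\dots,g_j\in C^\infty_c(\HH)$, and let $\varepsilon$ be a wedge product of $m-j$ of the forms $dx_i,dy_i$. If $1<q_i<\infty$ and $\sum1/q_i=1$, then
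\[
\Bigl|\int_\HH g_0\,dg_1\wedge\dots\wedge dg_j\wedge\varepsilon\Bigr|\lesssim\prod_{i=0}^j\nm{\nabla g_i}_{L^{q_i}} .
\]
\end{lem}
\begin{proof}
Write $Z_1,\dots,Z_{2n}$ for the fields $X_i,Y_i$, and $Z_k^R$ for their right-invariant counterparts. Group convolution satisfies $Z_k(g*\sigma)=g*Z_k\sigma$ and $(Z_kg)*\sigma=g*Z_k^R\sigma$. Set $\sigma_t=t^{-Q}\sigma\circ\delta_{1/t}$. Fix an even $\rho\in C_c^\infty(\HH)$ of integral $1$, and extend a function $g$ to $\HH\times(0,\infty)$ by $G=g*\rho_t$. Then
\[
tZ_kG=g*(Z_k\rho)_t,\qquad t^2TG=g*(T\rho)_t,\qquad t\partial_tG=-g*(D\rho)_t,
\]
where $D\rho=\sum_i\bigl(\partial_{x_i}(x_i\rho)+\partial_{y_i}(y_i\rho)\bigr)+2T(z\rho)$.

The fields $Z_k$, $\partial_{x_i}$ and $\partial_{y_i}$ differ from the corresponding right-invariant fields by $T$ times a linear function of $(x,y)$, and $T=\pm[X_1^R,Y_1^R]$. So each of $Z_k\rho$, $T\rho$ and $D\rho$ can be written as $\sum_lZ^R_l\sigma_l$ with $\sigma_l\in C_c^\infty$. For the last two, every $\sigma_l$ has integral zero. Thus $Z_kG$, $tTG$ and $\partial_tG$ all have the form $\sum_l(Z_lg)*(\sigma_l)_t$. By the maximal and Littlewood--Paley inequalities on $\HH$ \cite[Chs.~2 and 7]{FS}, the functions
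\begin{equation}\label{sq}
\sup_t|Z_kG|,\qquad\Bigl(\int_0^\infty|tTG|^2\frac{dt}t\Bigr)^{1/2},\qquad\Bigl(\int_0^\infty|\partial_tG|^2\frac{dt}t\Bigr)^{1/2}
\end{equation}
have $L^q$ norm $\lesssim\nm{\nabla g}_{L^q}$ for $1<q<\infty$.

By Stokes' theorem, the integral in the statement equals
\[
\pm\int_{\HH\times(0,\infty)}dG_0\wedge\dots\wedge dG_j\wedge\varepsilon .
\]
There is no contribution from $t\to\infty$, because each $G_i$ and its left-invariant derivatives are $O(t^{-Q})$ and supported on a set of volume $O(t^Q)$. Expand the integrand in the coframe $dx_i,dy_i,\theta,dt$. In each term, one factor is differentiated along $\partial_t$, another along $T$, and the rest horizontally. Apply Cauchy--Schwarz in $t$ to the first two, then H\"older's inequality on $\HH$ and \eqref{sq}.
\end{proof}

Let $W^{1,q}$ be the horizontal Sobolev space on $\Sigma$, with norm $\nm{u}_{L^q}+\nm{\nabla u}_{L^q}$, and let $W^{-1,q}$ be the dual of $W^{1,q'}$. For a smooth form $\gamma$ of degree $1\leq k\leq m-1$, define
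\[
\nm{\gamma}_+=\nm{\gamma_H}_{W^{1,Q/(k+1)}}+\nm{\gamma_T}_{L^{Q/(k+1)}} .
\]
Given a smooth $f:\Sigma\to Y$, put $L=1+\nm{\nabla f}_{L^Q}$. We call the following forms \emph{blocks}, and give each one a \emph{size}:
\begin{itemize}[leftmargin=*]
\item $f^*\eta$, for a fixed form $\eta$ of positive degree on $Y$, with size $L^{\deg\eta+1}$;
\item $\gamma$ or $d\gamma$, for $\gamma$ as above, with size $\nm{\gamma}_+$.
\end{itemize}
Constants may depend on the forms $\eta$, but not on $f$ or $\gamma$. By the Sobolev embedding $W^{1,Q/(k+1)}\subset L^{Q/k}$ \cite{Fol}, a block $\omega$ of degree $k$ satisfies
\begin{equation}\label{hor}
\nm{\omega_H}_{L^{Q/k}}+\nm{(d\omega)_H}_{L^{Q/(k+1)}}\lesssim\operatorname{size}\omega .
\end{equation}

\begin{prop}\label{prod}
If $\omega_1,\dots,\omega_l$ are blocks whose degrees add up to $m$, then
\[
\Bigl|\int_\Sigma\omega_1\wedge\dots\wedge\omega_l\Bigr|\lesssim\prod_i\operatorname{size}\omega_i .
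\]
\end{prop}
\begin{proof}
By multilinearity, we may assume that each $\gamma$ involved is horizontal or vertical. If one block is a vertical $\gamma$, then only the horizontal parts of the others contribute. The bound follows from \eqref{hor} and H\"older's inequality, since the reciprocals of the exponents add up to $(m+1)/Q=1$. If one block is $d\gamma$ with $\gamma$ vertical, integrate by parts and argue in the same way.

So suppose every $\gamma$ is horizontal. Embed $Y$ in a Euclidean space, and insert a function $\chi$ from a partition of unity subordinate to Darboux charts. In a chart,
\[
\gamma=\sum u_I\varepsilon_I,\qquad d\gamma=\sum du_I\wedge\varepsilon_I,\qquad f^*\eta=\sum\eta_J(f)\,df^J,
\]
where the $\varepsilon_I$ are products of the $dx_i$ and $dy_i$. The integrand becomes a sum of terms $g_0\,dg_1\wedge\dots\wedge dg_j\wedge\varepsilon$. Here $g_0$ is a product of $\chi$, coefficients of the undifferentiated $\gamma$'s, and functions $\eta_J(f)$. Terms with $j=0$ vanish, as there are no horizontal $m$-forms.

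Let $K\leq m-1$ be the total degree of the undifferentiated $\gamma$'s, and set $q_0=Q/(K+1)$. For $i\geq1$, set $q_i=Q$ if $g_i$ is a coordinate of $f$, and $q_i=Q/k$ if it comes from a block $d\gamma$ of degree $k$. Then $\sum1/q_i=1$. By the Leibniz rule and the Sobolev embedding, $\nm{\nabla g_0}_{L^{q_0}}$ is at most a constant times the product of the sizes of the undifferentiated $\gamma$'s, with one extra factor of $L$ if a pullback block is present. The size of that block allows for this factor. Cut off $g_1,\dots,g_j$ outside the support of $\chi$ and apply Lemma \ref{jac}.
\end{proof}

\subsection{Controlled antiderivatives}

Rumin's complex $(E^*,d_R)$ \cite{Rum} computes $H^*(\Sigma;\R)$ and is defined as follows. For $k\leq n$, $E^k$ is the quotient of $\Omega^k\Sigma$ by the ideal generated by $\theta$ and $d\theta$. For $k>n$, it consists of the vertical forms killed by $d\theta\wedge{}$. The differential is induced by $d$; in degree $n$ one applies $d$ to a representative whose differential is vertical.

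We use the following standard estimate. \emph{Let $1<q<\infty$ and $j\in\{-1,0\}$. Each smooth exact $\omega\in E^k$ is $d_R\gamma$ for a smooth $\gamma$ with}
\begin{equation}\label{rumin}
\nm{\gamma}_{W^{j+1,q}}\lesssim\nm{\omega}_{W^{j,q}}\quad(k\neq n+1),\qquad\nm{\gamma}_{W^{1,q}}\lesssim\nm{\omega}_{W^{-1,q}}\quad(k=n+1).
\end{equation}
Indeed, Rumin's Laplacians are maximally hypoelliptic \cite{Rum}, and their partial inverses lie in the Heisenberg calculus \cite[Ch.~3]{Pon}. Hence $d_R$ has a partial inverse of order $-1$, or $-2$ in the middle degree. Operators of order zero are bounded on $L^q$ \cite{NS}, which gives \eqref{rumin}. See also \cite{BFP,BR}.

For a form $\omega$ of degree $2\leq k\leq m-1$, put
\[
\nm{\omega}_-=\sup\Bigl\{\Bigl|\int_\Sigma\omega\wedge\psi\Bigr|:\psi\in\Omega^{m-k}\Sigma,\ \nm{\psi}_+\leq1\Bigr\}.
\]
By duality, $\nm{\omega}_-\asymp\nm{\omega_H}_{L^q}+\nm{\omega_T}_{W^{-1,q}}$ with $q=Q/k$.

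\begin{lem}\label{prim}
A closed form $\omega$ on $\Sigma$ of degree $2\leq k\leq m-1$ has a smooth antiderivative $\gamma$ with $\nm{\gamma}_+\lesssim\nm{\omega}_-$. If $k\leq n$, we can have $\nm{\gamma}_+\lesssim\nm{\omega_H}_{L^{Q/k}}$.
\end{lem}
\begin{proof}
Let $q=Q/k$, and recall that $H^k(\Sigma;\R)=0$. If $k\leq n$, then \eqref{rumin} gives a horizontal $\gamma_0$ such that $\nm{\gamma_0}_{W^{1,q}}\lesssim\nm{\omega_H}_{L^q}$ and $(\omega-d\gamma_0)_H=d\theta\wedge c$ for some horizontal $c$. By \eqref{lef}, $\nm{c}_{L^q}\lesssim\nm{\omega_H}_{L^q}$. Put $\gamma=\gamma_0+\theta\wedge c$. Then $\omega-d\gamma=\theta\wedge b$ with $b$ horizontal. This form is closed, so $d\theta\wedge b=0$, and \eqref{lef} gives $b=0$.

If $k>n$, use \eqref{lef} to solve $d\theta\wedge c=\omega_H$ with $|c|\lesssim|\omega_H|$. Then $\omega'=\omega-d(\theta\wedge c)$ is closed and vertical, so it lies in $E^k$. Integration by parts shows that $\nm{d(\theta\wedge c)}_-\lesssim\nm{c}_{L^q}$, whence $\nm{\omega'}_{W^{-1,q}}\lesssim\nm{\omega}_-$. Now apply \eqref{rumin}. For $k>n+1$ we get a vertical antiderivative of $\omega'$, controlled in $L^q$. For $k=n+1$ we get an antiderivative $\gamma_0-\theta\wedge c'$, where $\gamma_0$ is horizontal and controlled in $W^{1,q}$, and $d\theta\wedge c'=(d\gamma_0)_H$. Then $c'$ is controlled in $L^q$ by \eqref{lef}. In either case, add $\theta\wedge c$ to obtain $\gamma$.
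\end{proof}

\section{Homotopy periods}

We recall some rational homotopy theory from \cite{Sul,FHT}. Let $m_Y:\M_Y=\bigwedge V\to\Omega^*Y$ be a real minimal model. Up to sign, the quadratic part of its differential is dual to the Whitehead product. A homotopy between homomorphisms $\M_Y\to\Omega^*\Sigma$ is a homomorphism to $\Omega^*\Sigma\otimes\R\langle s,ds\rangle$, the algebra of forms on $\Sigma\times[0,1]$ which are polynomial in $s$. Integration along the interval gives an operator $\int_0^s$ on this algebra, with
\[
d{\textstyle\int_0^s}u+{\textstyle\int_0^s}du=u-u|_{s=0}.
\]

Homotopy classes of homomorphisms $\M_Y\to\Omega^*\Sigma$ correspond bijectively to elements of $\Hom(V^m,\R)=\pi_m(Y)\otimes\R$, naturally in $\M_Y$. Each class contains a homomorphism $\ph$ vanishing on $V^{<m}$, and corresponds to the functional $v\mapsto\int_\Sigma\ph(v)$. The class of $f^*m_Y$ is $[f]$. We estimate this functional using Sullivan's method of repeated antidifferentiation; compare \cite[\S11]{Sul} and \cite[\S3.3]{Man}.

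\begin{proof}[Proof of Theorem \ref{C}]
Let $f$ represent $\alpha$, and put $\ph=f^*m_Y$ and $L=1+\nm{\nabla f}_{L^Q}$. We build a homotopy $\Phi$ starting at $\ph$, by induction on the degree of a generator $v$. For $\deg v\leq m$, set
\[
\omega_v=\ph(v)+{\textstyle\int_0^1}\Phi(dv).
\]
This form is closed, because inductively $\Phi|_{s=1}$ vanishes on generators of lower degree. If $\deg v<m$, let $\gamma_v$ be the antiderivative of $\omega_v$ from Lemma \ref{prim}, and define
\[
\Phi(v)=\ph(v)+{\textstyle\int_0^s}\Phi(dv)-d(s\gamma_v).
\]
Then $d\Phi(v)=\Phi(dv)$ and $\Phi(v)|_{s=1}=0$. In degrees $m$ and above, use the same formula without its last term. Evaluating at $s=1$ shows that $\langle v,\alpha\rangle=\int_\Sigma\omega_v$ when $\deg v=m$.

Say that a form has \emph{order $e$} if it is a sum of terms $P\wedge\omega_1\wedge\dots\wedge\omega_l$, where $P\in\R\langle s,ds\rangle$ and the $\omega_i$ are blocks whose sizes have product $\lesssim L^e$. The number of terms and the coefficients $P$ must be independent of $f$. Orders add under multiplication, and are preserved by $\int_0^s$ and $\int_0^1$.

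We claim that $\Phi(v)$ has order $w(v)$ for each basis element of degree less than $m$. Suppose first that $dv=0$ and $\deg v\leq n$. The second part of Lemma \ref{prim} gives $\nm{\gamma_v}_+\lesssim L^{\deg v}$, and $\Phi(v)=d((1-s)\gamma_v)$, so the claim holds.

For any other $v$, (W2) says that the block $\ph(v)$ has order $w(v)$. By (W1) and induction, so does $\Phi(dv)$, and therefore so does $\omega_v$. Apply Proposition \ref{prod}, with a test form $\psi$ as one more block, to get $\nm{\omega_v}_-\lesssim L^{w(v)}$. Hence $\nm{\gamma_v}_+\lesssim L^{w(v)}$, and the claim follows.

When $\deg v=m$, the same argument shows that $\omega_v$ has order $w(v)$. By Proposition \ref{prod}, $|\int_\Sigma\omega_v|\lesssim L^{w(v)}$.
\end{proof}

\section{Efficient maps}

We need the following case of the shadowing principle.

\begin{thm}[Manin {\cite[Thm.~4.1]{Man}}]\label{shadow}
Fix $Y$, $m_Y$, a basis of $V^{\leq m}$, and $K>0$. There is a constant $C$ with the following property. Let $X$ be any $m$-dimensional simplicial complex with the standard metric, and let $f:X\to Y$ be a map. Suppose $f^*m_Y$ is homotopic to a homomorphism $\ph$ into the simplexwise smooth forms on $X$, with $\nm{\ph(v)}_{L^\infty}\leq K$ for each basis element $v$. Then $f$ is homotopic to a $C$-Lipschitz map.
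\end{thm}

Since $C$ does not depend on $X$, the theorem applies uniformly to the manifolds $(\Sigma,g_L)$.

\begin{thm}\label{build}
Let $Y$ be arbitrary, and let $\alpha_1,\dots,\alpha_r\in\pi_m(Y)$ be iterated Whitehead products of weights $e_1,\dots,e_r$. Suppose that $\alpha\in\pi_m(Y)$ equals $\sum c_j\alpha_j$ in $\pi_m(Y)\otimes\R$, where $|c_j|\leq L^{e_j}$ and $L\geq1$. Then $\nm{\alpha}_\infty\lesssim L$.
\end{thm}
\begin{proof}
We represent the products by forms with disjoint supports, make those of high degree vertical, and then rescale.

\subsubsection*{The universal case}
Let $W=\bigvee_{i\in I}S^{p_i}$ have a separate sphere for each factor of each $\alpha_j$, so that $I=I_1\sqcup\dots\sqcup I_r$. There is a map $\beta:W\to Y$ with $\alpha_j=\beta_*\tau_j$, where $\tau_j$ is a Whitehead product in which the inclusion $\iota_i$ of each sphere with $i\in I_j$ occurs exactly once.

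Replace $W$ by a thin regular neighborhood in $\prod S^{p_i}$. Pulling back volume forms supported away from the basepoints, we get closed forms $\sigma_i$ on $W$, dual to the spheres, with disjoint supports and $\sigma_i^2=0$.

The minimal model $\M_W$ is the cochain algebra of the free graded Lie algebra on the $\iota_i$ \cite[\S24]{FHT}. Its differential is quadratic and preserves the multigrading which counts occurrences of each $\iota_i$. Let $x_i$ be the generator dual to $\iota_i$. Sending $x_i$ to $\sigma_i$, and the generators dual to longer brackets to zero, defines a quasi-isomorphism $m_W:\M_W\to\Omega^*W$. For $t\in\R^I$, the multigrading gives an endomorphism $\Psi_t$ of $\M_W$ with $\Psi_t(x_i)=t_ix_i$. It multiplies $\tau_j$ by $\prod_{i\in I_j}t_i$.

Choose a smooth $h:\Sigma\to W$ representing $\sum\tau_j$ and sending some open set to the basepoint. The forms $a_i=h^*\sigma_i$ have disjoint supports and vanish on that open set.

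\subsubsection*{Making the forms vertical}
If $p_i\leq n$, let $\gamma_i=0$. If $p_i>n$, use \eqref{lef} to solve $d\theta\wedge b_i=(a_i)_H$ with $b_i$ horizontal and supported in the support of $a_i$, and let $\gamma_i=\theta\wedge b_i$. In the second case $a_i-d\gamma_i$ is vertical.

Consider the closed forms $A_i=a_i-d(s\gamma_i)$ on $\Sigma\times[0,1]$. They have disjoint supports. Also $A_i^2=0$ when $p_i\leq n$, when $p_i$ is odd, and, for dimension reasons, when $p_i\geq n+2$. Call $i$ \emph{exceptional} in the remaining case, where $p_i=n+1$ is even.

For each exceptional $i$, add to $\gamma_i$ a form $\gamma$ from Lemma \ref{link}, supported away from all forms chosen so far. This preserves the properties above and changes $\int_{\Sigma\times[0,1]}A_i^2$ by $\pm\int_\Sigma\gamma\wedge d\gamma$. We can thus make this integral zero. Then $\int_0^1A_i^2=d\eta_i$ for some $\eta_i$, and the $m$-form
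\[
B_i={\textstyle\int_0^s}A_i^2-d(s\eta_i)
\]
satisfies $dB_i=A_i^2$ and vanishes at $s=0$ and $s=1$.

For exceptional $i$, let $y_i$ be the generator with $dy_i=x_i^2$; it is the only generator of its multidegree. Define $\Phi(x_i)=A_i$ for all $i$, $\Phi(y_i)=B_i$ for exceptional $i$, and $\Phi=0$ on the remaining generators. This commutes with $d$. Indeed, the only nonzero products of two $A$'s are the exceptional squares, and a product of $B_i$ with any $A$ or $B$ has degree greater than $m+1$.

So $h^*m_W$ is homotopic to the homomorphism $\ph_1$ which sends $x_i$ to $a_i'=a_i-d\gamma_i$ and all other generators to zero. None of these choices depends on $\alpha$ or $L$.

\subsubsection*{Rescaling}
With respect to $g_L$, a fixed $p$-form has norm $O(L^{-p})$, and a fixed vertical $p$-form has norm $O(L^{-p-1})$. Hence $a_i'$ has norm $O(L^{-p_i^\sharp})$. Since $e_j=\sum_{i\in I_j}p_i^\sharp$, we can choose real numbers $t_i$ with
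\[
|t_i|\leq L^{p_i^\sharp}\qquad\text{and}\qquad\prod_{i\in I_j}t_i=c_j .
\]
Let $\hat\beta:\M_Y\to\M_W$ be a model of $\beta$, and put $\ph=\ph_1\circ\Psi_t\circ\hat\beta$. The class of $\ph$ is $\beta_*(\sum c_j\tau_j)=\sum c_j\alpha_j$. Therefore $\ph\simeq f^*m_Y$ for any smooth representative $f$ of $\alpha$.

Each $\ph(v)$ is a fixed linear combination of the forms $t_ia_i'$, so it is bounded with respect to $g_L$, independently of $\alpha$ and $L$. By Theorem \ref{shadow}, $\alpha$ has an $O(1)$-Lipschitz representative $(\Sigma,g_L)\to Y$. We may take it to be smooth, and then its horizontal derivative in the original metric is $O(L)$.
\end{proof}

\section{Applications}

\subsection{Exact growth}

We prove Theorem \ref{B} under the following weaker hypothesis on a minimal model of $Y$.
\begin{itemize}
\item[$(*)$] For $\deg v\leq n$, $dv$ is quadratic. For $n<\deg v\leq m$, $dv$ is the sum of a quadratic term and a polynomial in closed generators of degree at most $n$.
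\end{itemize}
Coformal spaces satisfy $(*)$. So does every $Y$ when $m\leq5$, since the only monomials of length at least three and degree at most six are products of three generators of degree two.

\begin{proof}[Proof of Theorem \ref{B}]
We have $\nm{\alpha}_Q\lesssim\nm{\alpha}_q\lesssim\nm{\alpha}_\infty$, and Theorem \ref{build} gives $\nm{\alpha}_\infty\lesssim1+\max|c_j|^{1/e_j}$.

For the reverse inequality, choose adapted bases of $\pi_k(Y)\otimes\R$ for all $k\leq m$. Give the dual basis of $V^{\leq m}$ the same weights. We check that this is a weighting.

Every element of $\pi_k(Y)\otimes\R$ lies in $F^{k^\sharp}$, so $w(v)\geq(\deg v)^\sharp$. For $k\leq n$, the part of $F^{k+1}$ in degree $k$ is the span of the Whitehead products with at least two factors. By $(*)$, its annihilator is the space of closed generators. That space is therefore spanned by the basis elements of degree and weight $k$. This proves (W2).

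Suppose $v'v''$ occurs in $dv$. Then $v$ is nonzero on the Whitehead product of the basis elements dual to $v'$ and $v''$. This product lies in $F^{w(v')+w(v'')}$, so $w(v)\geq w(v')+w(v'')$. By $(*)$, any other monomial in $dv$ has weight equal to its degree $\deg v+1$, and occurs only when $\deg v>n$. This proves (W1).

Theorem \ref{C} now gives $|c_j|\lesssim(1+\nm{\alpha}_Q)^{e_j}$. Finally, $\pi_m(Y)$ maps with finite kernel onto a lattice in $\pi_m(Y)\otimes\R$. Counting lattice points in boxes with sides $\asymp L^{e_j}$ gives the formula for $N_q(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The sphere $S^{n+1}$ is coformal. An adapted basis in degree $m$ consists of the single element $[\iota,\iota]$, which has weight $2(n+2)$ and Hopf invariant $\pm2$. Apply Theorem \ref{B} with $q=\infty$ and with $q=Q$.
\end{proof}

\begin{rmks}
\begin{enumerate}[leftmargin=*,label=(\alph*)]
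\item Hypothesis $(*)$ holds for $\mathbb{C}P^n$. For $n\geq2$, the generator of $\pi_m(\mathbb{C}P^n)$ has weight $Q$, the same as the generator of $\pi_m(S^m)$. So from a contact sphere, a class with zero Hurewicz image may be no more distorted than the degree.
\item Suppose there is a $\lambda$-H\"older map of nonzero degree from the round $S^m$ to $\Sigma$. Compose it with an $O(L)$-Lipschitz representative of $L^{2n+4}[\iota_1,\iota_2]$ in $S^{n+1}\vee S^{n+1}$. Smoothing the result gives an $O(L^{1/\lambda})$-Lipschitz map of the round sphere, so $L^{2n+4}\lesssim L^{(2n+2)/\lambda}$. Thus the count recovers Gromov's bound $\lambda\leq(n+1)/(n+2)$ from \cite{GrCC}.
\end{enumerate}
\end{rmks}

\subsection{Formal targets}

If $Y$ is formal, its minimal model has a second grading $V=\bigoplus_{j\geq0}V_j$ \cite{HS}. The differential lowers this grading by one, and $V_0$ consists of closed generators corresponding to the indecomposables of $H^*(Y;\R)$. Choose a bihomogeneous basis, and put
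\[
w(v)=\deg v+j\quad(v\in V_j),\qquad|\alpha|=2+\max_{\deg v=m}|\langle v,\alpha\rangle|^{1/w(v)}.
\]

\begin{thm}\label{formal}
Let $Y$ be formal, with real cohomology generated in degrees at most $n$. There is a constant $C$ such that for $Q\leq q\leq\infty$,
\[
|\alpha|\lesssim1+\nm{\alpha}_q\lesssim|\alpha|(\log|\alpha|)^C .
\]
\end{thm}
\begin{proof}
The hypothesis makes $w$ a weighting, so the first inequality is Theorem \ref{C}.

For the second, Riemannian constructions suffice. For some integer $p\geq2$, the automorphism $v\mapsto p^{w(v)}v$ is realized by a self-map $R$ of $Y$ \cite{Sul,BMSS}. By \cite[\S3]{BGM}, $R^\ell$ is homotopic to an $O(\ell^{C'}p^\ell)$-Lipschitz map for some $C'$.

The image of $R_*$ has finite index in $\pi_m(Y)$. Starting from $\alpha^{(0)}=\alpha$, write $\alpha^{(i)}=\beta_i+R_*\alpha^{(i+1)}$, with $\beta_i$ in a fixed finite set of coset representatives. Then
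\[
|\langle v,\alpha^{(\ell)}\rangle|\leq p^{-\ell w(v)}|\langle v,\alpha\rangle|+O(1).
\]
For $\ell=\lceil\log_p|\alpha|\rceil$, the element $\alpha^{(\ell)}$ thus lies in a fixed finite set. Consequently $\alpha$ is a sum of $\ell+1$ classes, each with a based representative of Riemannian Lipschitz constant $O(\ell^{C'}p^\ell)$. Concatenating them costs one more factor of $O(\ell)$.
\end{proof}

The cases left over involve higher-order Whitehead products. Our construction relies on disjoint supports, and so does not apply to these directly.

\begin{open}
For $m\geq7$ and an arbitrary formal $Y$, does some weighting in Theorem \ref{C} give the exact exponent of $N_q(L)$?
\end{open}

\end{document}
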